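# Bounds of optimal order on canonical Green functions of modular curves

Claude

*Autonomous unpublished manuscript*

*Abstract.* We prove that the supremum of the canonical Green function of a modular curve of genus $g$ has order of magnitude $(\log g)/g$, with explicit constants. We determine the best leading constant up to a factor $1.051$ in general, and exactly for the family of curves $X_0(N)$ of squarefree level. For almost all $N$ we obtain an asymptotic formula.

*Mathematics Subject Classification:* 11F72, 14G35, 14G40, 30F35, 35J08.

## 1. Introduction

We write $\mathbf H$ for the upper half-plane, $\mu_{\mathbf H}=y^{-2}dx\,dy$ for its area form and $\Delta=y^2(\partial_x^2+\partial_y^2)$ for its Laplacian. Let $\Gamma$ be a subgroup of finite index in $\mathrm{PSL}_2(\mathbf Z)$, let $V$ be the area of $\Gamma\backslash\mathbf H$, and let $X$ be the compact Riemann surface obtained by filling in the cusps. Suppose that $X$ has genus $g\ge1$. Arakelov [1] attached to $X$ a canonical Green function $\mathrm{gr}^{\rm can}_X$, which tends to $-\infty$ along the diagonal. This article is about the number
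$$M_\Gamma=\sup_{X\times X}\mathrm{gr}^{\rm can}_X .$$
Upper bounds on it enter into height estimates on modular curves [17] and into the computation of Galois representations [5].

For congruence subgroups of level $n$, Bruin [3] proved $M_\Gamma\le 1.6\cdot10^4+7.7n+0.088n^2$. Jorgenson and Kramer [10] and Aryasomayajula [2] obtained inexplicit bounds of size $O(1)$ for families such as $X_0(N)$; see also the discussion by Parent [17]. More precise information is available at pairs of cusps; see Majumder and von Pippich [15] and Jorgenson, Kramer, Smajlović and Spilioti [11]. We show that the supremum itself tends to zero, and we find the rate.

**Theorem 1.1.** *For every congruence subgroup $\Gamma$ of genus $g\ge1$,*
$$\frac{\log g-\log(1+11\log g)}{V}\;\le\; M_\Gamma\;\le\;\frac{2.1\log g+9}{g}.$$

For these groups $V$ and $g$ have the same order of magnitude (see §2.3), so $M_\Gamma$ has order exactly $(\log g)/g$. The level $n$ is $O(V)$ by [14], so Bruin's $O(n^2)$ becomes $O((\log n)/n)$.

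The second theorem concerns the leading constant. For $g\ge2$ we put
$$\kappa_\Gamma=\frac{2\pi g}{\log g}\,M_\Gamma .$$

**Theorem 1.2.** *The following hold as $g\to\infty$ through congruence subgroups.*

(a) *We have $\frac12-o(1)\le\kappa_\Gamma\le\frac{1024}{975}+O(1/\log g)$. For groups satisfying Selberg's eigenvalue conjecture, $\frac{1024}{975}$ can be replaced by $1$.*

(b) *For $\Gamma=\Gamma_0(2p)$ with $p$ prime, $\kappa_\Gamma\ge1-O(1/\log g)$.*

(c) *If $\Gamma$ has index $g^{o(1)}$ in a group $\Gamma_0(N)$ with $N$ squarefree, or in a group $\Gamma(N)$, then $\kappa_\Gamma\le1+o(1)$.*

(d) *Along a set of integers $N$ of density one,*
$$M_{\Gamma_0(N)}\sim\frac{\log g}{2\pi g}.$$

Thus $\limsup\kappa_\Gamma$, taken over all congruence subgroups, lies between $1$ and $1.051$. We can prove that it equals $1$ only under Selberg's conjecture. Parts (b)–(d) are unconditional. We do not determine the leading constant of every individual family, for instance of $X_0(p)$.

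We always regard $X$ as a Riemann surface. The stack-like convention of [3] doubles the Green function for subgroups of $\mathrm{SL}_2(\mathbf Z)$ containing $-1$.

*Remark.* The method of [2], [3] and [10] is to compare the canonical and hyperbolic Green functions. We instead replace the canonical Green function by continuous majorants, obtained by averaging and truncation. Several ingredients have precedents.

- Averaging over large circles is used to study cutoff and diameters in [7] and [19].
- Applying the Poincaré inequality to a square root, as in Lemma 5.2, is familiar from entropy estimates for random walks; see Ozawa [16].
- Formula (3.8) is a form of the identity on which [10] and [2] are based.
- The idea of replacing Selberg's conjecture by the fourth moment bound of Khayutin, Nelson and Steiner [12] and a density theorem is due to Steiner [19], who applied it to diameters of compact surfaces.

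## 2. Notation and statement of results

### 2.1. Cusps

For each cusp $\mathfrak c$ we choose $\gamma_{\mathfrak c}\in\mathrm{PSL}_2(\mathbf Z)$ taking $\infty$ to $\mathfrak c$, and we define $\pi_{\mathfrak c}\colon\mathbf H\to X$ by $z\mapsto\Gamma\gamma_{\mathfrak c}z$. This map has period $m_{\mathfrak c}$, the width of $\mathfrak c$.

The *height* of a point of $\Gamma\backslash\mathbf H$ is the largest imaginary part in its $\mathrm{PSL}_2(\mathbf Z)$-orbit. It is at least $\sqrt3/2$, and a point of height $y$ has the form $\pi_{\mathfrak c}(x+iy)$. The sets
$$D_{\mathfrak c}=\pi_{\mathfrak c}(\{\Im z>1\})\cup\{\mathfrak c\}$$
are pairwise disjoint, and $q=\exp(2\pi i(z-i)/m_{\mathfrak c})$ identifies $D_{\mathfrak c}$ with the unit disc. We put
$$Y=\bigcup_{\mathfrak c}\pi_{\mathfrak c}(\{2\le\Im z\le2m_{\mathfrak c}\}).$$

### 2.2. The canonical $(1,1)$-form

Let $\alpha_1,\dots,\alpha_g$ be a basis of the holomorphic differentials on $X$, orthonormal for $\frac i2\int_X\alpha\wedge\bar\beta$. The canonical $(1,1)$-form $\mu$ and the function $F$ on $\Gamma\backslash\mathbf H$ are defined by
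$$\mu=\frac i{2g}\sum_j\alpha_j\wedge\bar\alpha_j=\frac1gF\mu_{\mathbf H}.$$
We view $\mu$ as a probability measure.

### 2.3. Spectral theory

Fix $\eta\in(0,1/4]$ such that $-\Delta$ on $L^2(\Gamma\backslash\mathbf H)$ has no spectrum in $(0,\eta)$. We write $\|\cdot\|$ for the $L^2$-norm with respect to $\mu_{\mathbf H}$. We also write $E(f,h)=\int_Xdf\wedge *dh$ and $E(f)=E(f,f)$. For continuous $f$ on $X$ with $E(f)<\infty$, the spectral gap gives the Poincaré inequality
$$\|f\|^2\le\frac{E(f)}\eta+\frac1V\Bigl(\int f\mu_{\mathbf H}\Bigr)^2.\tag{2.1}$$
By the Gauss–Bonnet formula and Zograf's inequality [20],
$$4\pi(g-1)\le V\le8\pi(g+1)/\eta.\tag{2.2}$$

For congruence subgroups one may take $\eta=\frac14-(\frac7{64})^2=\frac{975}{4096}$, by Kim and Sarnak [13]. Selberg's conjecture asserts that one may take $\eta=\frac14$.

Until the end of Section 5, implied constants depend only on $\eta$.

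### 2.4. The canonical Green function

We abbreviate $G=\mathrm{gr}^{\rm can}_X$, $G_z=G(z,\cdot)$ and $M=M_\Gamma$. The function $G$ is symmetric and is characterised by
$$d{*}d\,G_z=\delta_z-\mu,\qquad\int_XG_z\,\mu=0 .$$
Here $d{*}df=\Delta f\cdot\mu_{\mathbf H}$. In a local coordinate $q$, the singularity of $G$ is $\frac1{2\pi}\log|q(z)-q(w)|$.

### 2.5. The main result

For $r\ge0$ we put $\tau(r)=2\log\cosh(r/2)$. No congruence condition is needed in the following theorem.

**Theorem 2.1.** *Let $\Gamma$ be a subgroup of finite index in $\mathrm{PSL}_2(\mathbf Z)$ of genus $g\ge1$, and let $\eta$ be as in §2.3.*

(a) *We have $VM\ge\log g-\log(1+11\log g)$.*

(b) *If $0<\theta<1/2$ and $\eta\ge1/4-\theta^2$, then for all $r>0$,*
$$M\le\frac{1.62\,\tau(r)+1.1}{g}+\frac{3e^{-(1-2\theta)r}}{4\pi\eta\theta^2}.$$

(c) *If $g\ge2$, then*
$$M\le\frac{\log g}{8\pi\eta g}+O\Bigl(\frac1g\Bigr).$$

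(d) *If $g\ge2$ and $\mathfrak c,\mathfrak d$ are distinct cusps, then*
$$G(\mathfrak c,\mathfrak d)\ge\frac{\log(m_{\mathfrak c}m_{\mathfrak d})}{4\pi g}-O\bigl((m_{\mathfrak c}m_{\mathfrak d})^{-1/2}\bigr).$$

## 3. Tools

### 3.1. Majorants

A *majorant at $z\in X$* is a continuous function $p\colon X\to\mathbf R$ such that $p\ge G_z$ and $\sigma_p=d{*}dp+\mu$ is a non-negative measure. Then $\sigma_p$ is a probability measure without atoms. We put $c(p)=\int p\,\mu$, which is non-negative. We have
$$p(w)=c(p)+\int G_w\,d\sigma_p.\tag{3.1}$$
Locally, $p$ is a continuous subharmonic function plus a smooth function. Hence $E(p)<\infty$, and for continuous $f$ with $E(f)<\infty$,
$$E(f,p)=\int f\,\mu-\int f\,d\sigma_p.\tag{3.2}$$

Suppose that $\sigma_p=\psi\mu_{\mathbf H}$ and $\sigma_{p'}=\psi'\mu_{\mathbf H}$ with $\psi,\psi'\in L^2$. Then (3.2), the Cauchy–Schwarz inequality and (2.1) give
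$$E(p)\le\eta^{-1}\|\psi-F/g\|^2,\qquad E(p-p')\le\eta^{-1}\|\psi-\psi'\|^2.\tag{3.3}$$

**Lemma 3.1.** *If $p$ and $p'$ are majorants at $z$ and $w$ respectively, then*
$$G(z,w)\le c(p)+c(p')-E(p,p')\le c(p)+c(p')+\tfrac14E(p-p').$$
*The first inequality is an equality if $p(w)=G_z(w)$ and $p'=G_w$ on the support of $\sigma_p$.*

*Proof.* By (3.1) and (3.2),
$$G(z,w)\le p(w)=c(p)+\int G_w\,d\sigma_p\le c(p)+\int p'\,d\sigma_p=c(p)+c(p')-E(p,p').$$
The second inequality is equivalent to $E(p+p')\ge0$. ∎

### 3.2. Averaging operators

Let $d(z,w)$ be the hyperbolic distance on $\mathbf H$, and let $A_rf(z)$ be the mean of $f$ over the circle of radius $r$ around $z$. Put
$$k_r(z,w)=\frac1{2\pi}\log^+\frac{\tanh(r/2)}{\tanh(d(z,w)/2)},\qquad K_r(z,w)=\sum_{\gamma\in\Gamma}k_r(z,\gamma w).$$
Jensen's formula reads $A_rf(z)-f(z)=\int k_r(z,\cdot)\,d{*}df$. The function $\tau(d(z,\cdot))$ has Laplacian $1$, so $\int k_r(z,\cdot)\mu_{\mathbf H}=\tau(r)$.

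An *averaging operator* is an operator $A=\int A_r\,d\nu(r)$, where $\nu$ is a compactly supported probability measure on $[0,\infty)$. We define $k_A$, $K_A$ and $\tau(A)$ by integrating $k_r$, $K_r$ and $\tau(r)$ against $\nu$. Averaging operators commute and are closed under composition. Applying them to a function with Laplacian $1$ shows that $\tau(AA')=\tau(A)+\tau(A')$.

Jensen's formula for the lift of $G_w$ to $\mathbf H$ gives
$$G(z,w)+K_A(z,w)=(AG_w)(z)+\int_XK_A(z,\cdot)\mu.\tag{3.4}$$

We call $A$ *regular* if the measure defining $Af(z)$ has a bounded density with respect to $\mu_{\mathbf H}$. In that case $\psi_{A,z}$ denotes the sum of the $\Gamma$-translates of this density. By (3.4), the function $p_{A,z}=G_z+K_A(z,\cdot)$ is then a majorant at $z$. Its measure is $\psi_{A,z}\mu_{\mathbf H}$, and
$$\int(p_{A,z}-G_z)\mu_{\mathbf H}=\tau(A),\qquad c(p_{A,z})\le\frac{\sup F}{g}\,\tau(A).\tag{3.5}$$

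Let $B$ be the mean over the disc of radius $\log2$. This disc has area $\pi/2$, and $\tau(B)\le\log(9/8)$. If its centre is $x+iy$ with $y\ge2$, it lies in $\{\Im z>1\}$ and has Euclidean diameter $3y/2$. Therefore
$$\psi_{B,z}\le\frac2\pi\Bigl\lceil\frac{3y}{2m_{\mathfrak c}}\Bigr\rceil\quad\text{for }z=\pi_{\mathfrak c}(x+iy),\ y\ge2.\tag{3.6}$$
In particular, $\psi_{B,z}\le6/\pi$ and $\|\psi_{B,z}\|^2\le6/\pi$ for $z\in Y$.

On the spectral component with eigenvalue $s(1-s)$, the operator $A_r$ acts by the scalar
$$P_s(r)=\frac2\pi\int_0^{\pi/2}(e^r\cos^2u+e^{-r}\sin^2u)^{-s}du$$
(see [9, Chapter 1]). We have $|P_s|\le P_{\Re s}$. For real $s$, the function $P_s(r)$ is convex in $s$ and invariant under $s\mapsto1-s$. Hence $|P_s|\le1$ for $0\le\Re s\le1$. Taking $s=1/2-\theta$ and using $\cos u\ge1-2u/\pi$, we also obtain
$$|P_s(r)|\le\frac{e^{-(1/2-\theta)r}}{2\theta}\quad\text{if }|\Re s-\tfrac12|\le\theta,\ \ 0<\theta<\tfrac12.\tag{3.7}$$

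### 3.3. The Green function on the diagonal

For a local coordinate $q$ on $X$, put
$$R_q(z)=\lim_{w\to z}\Bigl(G(z,w)-\frac1{2\pi}\log|q(z)-q(w)|\Bigr).$$
This function is smooth, and Arakelov's curvature formula [1] states that $d{*}dR_q=(2g-2)\mu$.

Away from the cusps and elliptic points, define $R$ in the same way with $d(z,w)$ in place of $|q(z)-q(w)|$. If the hyperbolic metric is $\lambda|dq|$, then $R=R_q-\frac1{2\pi}\log\lambda$. Let $P$ run over the elliptic points and cusps, and let $e_P\in\{2,3,\infty\}$ be the order of $P$. Since the hyperbolic metric has curvature $-1$, we have, as currents on $X$,
$$d{*}dR=(2g-2)\mu-\frac1{2\pi}\mu_{\mathbf H}+\sum_P(1-e_P^{-1})\delta_P.\tag{3.8}$$

**Lemma 3.2.** *If $p$ is a majorant at $z\in Y$, then*
$$(2g-2)c(p)\le\frac1{2\pi}\int(p-G_z)\mu_{\mathbf H}+\sup R-R(z).$$

*Proof.* By (3.8), there is a constant $c_0$ such that
$$R=c_0+\sum_P(1-e_P^{-1})G_P-\frac1{2\pi}\int G_w\,\mu_{\mathbf H}(w).$$
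Put $k=p-G_z$. By (3.1), the integral of $G_w$ against $\sigma_p-\delta_z$ is $k(w)-c(p)$. Fubini's theorem applies because $G$ is bounded above. Together with the Gauss–Bonnet formula, it gives
$$\int R\,d\sigma_p-R(z)=\sum_P(1-e_P^{-1})k(P)-\frac1{2\pi}\int k\,\mu_{\mathbf H}+(2g-2)c(p).$$
The sum over $P$ is non-negative. ∎

## 4. Explicit bounds on the canonical $(1,1)$-form

We use the extremal property of the Bergman kernel; compare [11, Lemma 2.1]. Applying it to discs around the cusps makes the result independent of the widths.

**Proposition 4.1.** *We have $F<0.81$ everywhere. Moreover, on each disc $D_{\mathfrak c}$,*
$$\mu\le-\frac1{4\pi g}\,d{*}d\log(1-|q|^2).\tag{4.1}$$

*Proof.* Let $b\in\{1,1/5\}$ and $m=m_{\mathfrak c}$. The coordinate $t=\exp(2\pi i(z-ib)/m)$ turns $\pi_{\mathfrak c}$ into a holomorphic map from the unit disc to $X$.

Distinct points of a fibre are represented by points $\gamma z$, with $\gamma\in\mathrm{PSL}_2(\mathbf Z)$ and $\Im\gamma z>b$, whose bottom rows $\pm(c,d)$ are distinct. Two such rows satisfy
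$$0<|cd'-c'd|\le\frac{|cz+d|\,|c'z+d'|}{\Im z}<\frac1b .$$
For $b=1$ this is impossible. For $b=1/5$ it shows that the rows define distinct points of $\mathbf P^1(\mathbf F_5)$. The fibres therefore have at most $n_b$ points, where $n_1=1$ and $n_{1/5}=6$.

A holomorphic differential of norm $1$ on $X$ thus pulls back to a form $f(t)dt$ of squared norm at most $n_b$. The Bergman kernel of the unit disc gives
$$|f(t)|^2\le\frac{n_b}{\pi(1-|t|^2)^2}.$$
The supremum of $|f(t)|^2$ over such differentials is the density of $g\mu$ at $t$. For $b=1$ this proves (4.1). For $b=1/5$ and $y\ge\sqrt3/2$ it gives
$$F(\pi_{\mathfrak c}(x+iy))\le\frac{6\pi y^2}{m^2\sinh^2(2\pi(y-1/5)/m)}\le\frac6{4\pi}\Bigl(\frac y{y-1/5}\Bigr)^2<0.808.\qquad∎$$

**Lemma 4.2.** *We have $M\le\sup_{Y\times Y}G+0.86/g$.*

*Proof.* By symmetry it suffices to prove $\sup_XG_w\le\sup_YG_w+0.43/g$ for each $w\in X$.

By (4.1), the function $G_w-\frac1{4\pi g}\log(1-|q|^2)$ is subharmonic on $D_{\mathfrak c}$. The circle $\Im z=2m_{\mathfrak c}$ lies in $Y$, and $|q|^2\le e^{-4\pi}$ on it. The maximum principle gives the claim for the points inside this circle.

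It remains to treat the compact set of points of height $y\le2$. The function $\beta(y)=6y/5-\log y$ is increasing for $y\ge5/6$ and satisfies $\Delta\beta=1$. Consider $G_w+0.81\beta(y)/g$ on this compact set, and suppose that it attains its maximum at a point $\pi_{\mathfrak c}(z_0)$ of height $\Im z_0<2$. The height of $\pi_{\mathfrak c}(z)$ is at least $\Im z$, so
$$G_w(\pi_{\mathfrak c}(z))+0.81\beta(\Im z)/g$$
has a local maximum at $z_0$. This is impossible, since its Laplacian is $(0.81-F)/g>0$. The maximum is therefore attained at height $2$, hence in $Y$. Finally, $0.81(\beta(2)-\beta(\sqrt3/2))<0.43$. ∎

## 5. Proof of the main result

Parts (a) and (b) of Theorem 2.1 need only averaging. Parts (c) and (d) also use the function $R$.

*Proof of Theorem 2.1(a).* Since $M\ge0$, we may assume $g\ge2$. Choose $r$ with $\tau(r)=\log g$, and put $a=0.81(\log g)/g$. By (3.4) and Proposition 4.1, we have $M-G\ge K_r-a$. We also have $M-G\ge0$. Hence
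$$M-G(z,w)\ge(K_r(z,w)-a)_+\ge\sum_{\gamma\in\Gamma}(k_r(z,\gamma w)-a)_+=K_\rho(z,w),$$
where $\rho$ is defined by $\tanh(\rho/2)=e^{-2\pi a}\tanh(r/2)$.

The operator with kernel $K_\rho$ acts on constants by $\tau(\rho)$. By Jensen's formula, it acts on the other spectral components by $(1-P_s(\rho))/(s(1-s))$, which is non-negative. Integrating against $\mu\times\mu$, we get
$$M\ge\iint K_\rho(z,w)\,\mu(z)\mu(w)\ge\tau(\rho)/V.$$
It remains to note that
$$e^{-\tau(\rho)}=1-\tanh^2(\rho/2)=1-e^{-4\pi a}(1-1/g)\le4\pi a+\frac1g\le\frac{1+11\log g}g.\qquad∎$$

*Proof of Theorem 2.1(b).* Let $z,w\in Y$, and put $A=A_rB$, $p=p_{A,z}$ and $p'=p_{A,w}$. By (3.5), both $c(p)$ and $c(p')$ are at most $0.81(\tau(r)+\log(9/8))/g$.

The function $\psi_{B,z}-\psi_{B,w}$ has mean zero. Both terms are non-negative, so its squared norm is at most $12/\pi$. By (3.3) and (3.7),
$$E(p-p')\le\frac1\eta\|A_r(\psi_{B,z}-\psi_{B,w})\|^2\le\frac{12}{\pi\eta}\cdot\frac{e^{-(1-2\theta)r}}{4\theta^2}.$$
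The result follows from Lemmas 3.1 and 4.2, since $1.62\log(9/8)+0.86<1.1$. ∎

In particular, $M=O(1)$.

**Lemma 5.1.** *We have $\sup R\le O(1)$, and $R(z)\ge-O(1)$ for all $z\in Y$.*

*Proof.* Formula (3.4) with $A=A_1$ gives $G(z,w)+k_1(z,w)\le M+O(1)$. Letting $w\to z$ proves the upper bound.

Let $z\in Y$ and $p=p_{B,z}$, and work in the coordinate given by $\pi_{\mathfrak c}$. An element of $\Gamma$ moving $z$ by at most $\log2$ is a translation by a multiple of $m_{\mathfrak c}$, and $m_{\mathfrak c}\ge\Im z/2$. Hence
$$K_B(z,w)\le-\frac1{2\pi}\log d(z,w)+O(1)\quad\text{as }w\to z.$$
It follows that $R(z)\ge p(z)-O(1)$. By (3.1) and (3.2),
$$p(z)=c(p)+\int\bigl(p-K_B(z,\cdot)\bigr)d\sigma_p=2c(p)-E(p)-\int K_B(z,\cdot)\psi_{B,z}\,\mu_{\mathbf H}.$$
Here $c(p)\ge0$, and the other two terms are $O(1)$ by (3.3), (3.6) and Proposition 4.1. ∎

The next lemma is the source of the constant $1/(4\eta)$. Averaging over circles alone would give the larger constant $1/(1-2\theta)$.

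**Lemma 5.2.** *For every majorant $p$ at $z$, there is a majorant $\tilde p\ge p$ at $z$ such that*
$$E(\tilde p)=O(1/g),\qquad\int(\tilde p-p)\mu_{\mathbf H}\le\frac1{4\eta}\log\bigl(1+VE(p)\bigr)+O(1).$$

*Proof.* We may assume $E(p)>0$. Let $h$ be a median of $p$ with respect to $\mu$, and put
$$\tilde p=\max(p,h),\qquad u=\tilde p-p=(h-p)_+.$$
A maximum of subharmonic functions is subharmonic, so $\tilde p$ is a majorant.

Put $f=(p-h)_+$ and $I=\int f\mu$. By (3.2), we have $E(\tilde p)=E(f)=E(f,p)\le I$. Since $f$ vanishes on a set of $\mu$-measure at least $1/2$, its variance with respect to $\mu$ is at least $I^2$. By Proposition 4.1 and (2.1), this variance is at most $0.81E(f)/(\eta g)$. Therefore
$$E(\tilde p)\le I\le\frac{0.81}{\eta g}.$$

Next, let $\Phi$ be a Lipschitz, piecewise smooth function on $[0,\infty)$. We apply (3.2) to $\phi(p)$, where $\phi'(x)=\Phi'(h-x)^2$ for $x<h$ and $\phi'(x)=0$ for $x>h$. As $\mu$ and $\sigma_p$ are probability measures, we obtain
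$$E(\Phi(u))=E(\phi(p),p)\le\sup\phi-\inf\phi=\int_0^\infty\Phi'(s)^2ds.\tag{5.1}$$

The function $u$ vanishes on a set of $\mu$-measure at least $1/2$. By Proposition 4.1 and (2.2), this set has hyperbolic area at least $\alpha V$, where $\alpha>0$ depends only on $\eta$. For any function $v$ vanishing on it, (2.1) and the Cauchy–Schwarz inequality give
$$\|v\|^2\le E(v)/(\alpha\eta).\tag{5.2}$$

Take $v=(1+Vu)^{1/4}-1$. Then $E(v)\le V/8$ by (5.1), so (5.2) yields
$$\int(1+Vu)^{1/2}\mu_{\mathbf H}=O(V).$$
Now let $a>0$ and $v_a=(1+V\min(u,a))^{1/2}$. By (5.1), we have $E(v_a)\le\frac V4\log(1+Va)$. We apply (2.1) to $v_a$, bound its integral by the last display, and divide by $V$. The result is
$$\int\min(u,a)\,\mu_{\mathbf H}\le\frac1{4\eta}\log(1+Va)+O(1).$$
Finally, (5.2) applied to $u$ gives
$$\int(u-a)_+\,\mu_{\mathbf H}\le\|u\|^2/a\le E(p)/(\alpha\eta a).$$
We conclude by taking $a=E(p)$. ∎

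**Proposition 5.3.** *Suppose $g\ge2$. Let $A$ be a regular averaging operator, and let $L\ge1$ be such that $\|\psi_{A,z}\|^2\le L/V$ for all $z\in Y$. Then*
$$M\le\frac1{2\pi(g-1)}\Bigl(\tau(A)+\frac{\log L}{4\eta}+O(1)\Bigr).$$

*Proof.* Let $z\in Y$ and $p=p_{A,z}$. Proposition 4.1 gives $\|F/g\|^2\le0.81/g$. Hence $VE(p)=O(L)$ by (3.3) and (2.2). By (3.5) and Lemma 5.2, there is a majorant $\tilde p$ at $z$ with $E(\tilde p)=O(1/g)$ and
$$\int(\tilde p-G_z)\mu_{\mathbf H}\le\tau(A)+\frac{\log L}{4\eta}+O(1).$$
By Lemmas 3.2 and 5.1, the number $4\pi(g-1)c(\tilde p)$ satisfies the same upper bound. We apply Lemma 3.1 to two such majorants, and then Lemma 4.2. ∎

*Proof of Theorem 2.1(c).* Take $A=B$ and $L=6V/\pi$ in Proposition 5.3, and use (2.2). ∎

*Proof of Theorem 2.1(d).* Write $m=m_{\mathfrak c}$. Let $\sigma$ be the normalised hyperbolic area measure on the annulus $\pi_{\mathfrak c}(\{2\le\Im z\le3\})$, which has area $m/6$. Define
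$$k(z)=\frac1{2\pi}\int\log^+\frac{|q(w)|}{|q(z)|}\,d\sigma(w)$$
on $D_{\mathfrak c}$, and extend it by zero. Then $d{*}dk=\sigma-\delta_{\mathfrak c}$, so $p=G_{\mathfrak c}+k$ is a majorant at $\mathfrak c$ with $\sigma_p=\sigma$. Since $m\le3V/\pi=O(g)$, inequality (3.3) gives $E(p)=O(1/m)$.

We claim that
$$4\pi(g-1)c(p)\ge\log m-O(1).$$
For $m=1$ this follows from $c(p)\ge0$. For $m\ge2$ the annulus lies in $Y$. By the curvature formula,
$$(2g-2)c(p)=\int k\,d{*}dR_q=\int R_q\,d\sigma-R_q(\mathfrak c).$$
On the annulus, the hyperbolic metric is $\lambda|dq|$ with $\lambda=m/(2\pi|q|y)\ge m/(6\pi)$. Lemma 5.1 therefore gives $R_q\ge\frac1{2\pi}\log m-O(1)$ there. On the other hand,
$$G_{\mathfrak c}-\frac1{2\pi}\log|q|-\frac1{4\pi g}\log(1-|q|^2)$$
is subharmonic on $D_{\mathfrak c}$ by (4.1). Its value at $\mathfrak c$ is $R_q(\mathfrak c)$, and it is at most $M+O(1)$ on $|q|=1/2$. Thus $R_q(\mathfrak c)\le O(1)$, which proves the claim.

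Construct $p'$ at $\mathfrak d$ in the same way. The discs $D_{\mathfrak c}$ and $D_{\mathfrak d}$ are disjoint, so the equality case of Lemma 3.1 gives
$$G(\mathfrak c,\mathfrak d)=c(p)+c(p')-E(p,p').$$
Both $E(p,p')$ and $1/g$ are $O((m_{\mathfrak c}m_{\mathfrak d})^{-1/2})$, and the result follows. ∎

## 6. Example: congruence subgroups of $\mathrm{PSL}_2(\mathbf Z)$

We now take $\eta=975/4096$. Implied constants are absolute, except that they may depend on an arbitrarily small $\epsilon>0$, whose value may change from line to line.

*Proof of Theorem 1.1.* The lower bound is Theorem 2.1(a). In Theorem 2.1(b), take $\theta=7/64$ and $r=1.28\log(40g)$. Then
$$e^{-(1-2\theta)r}=\frac1{40g},\qquad\frac3{4\pi\eta\theta^2}<84,\qquad\tau(r)\le r-1.36.$$
Hence
$$gM\le1.62\,(1.28\log(40g)-1.36)+1.1+2.1\le2.1\log g+9.\qquad∎$$

For Theorem 1.2(c) we need to control the exceptional spectrum pointwise. Let $N$ be squarefree. Let $f$ run over the Hecke–Maass newforms of level $N$ and trivial character with eigenvalue $1/4-\theta_f^2$, where $\theta_f>0$, normalised by $\|f\|=1$. Write
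$$f(z)=\rho_f\sqrt y\sum_{n\ne0}\lambda_f(n)\,\mathrm K_{\theta_f}(2\pi|n|y)\,e^{2\pi inx},$$
where $\lambda_f(1)=1$ and $\mathrm K_\theta$ is the Bessel function. Let $H(z)$ be the largest imaginary part in the orbit of $z$ under $\Gamma_0(N)$ and the Atkin–Lehner operators. We use the following four known estimates.

(i) Khayutin, Nelson and Steiner [12, §1.2] prove that
$$\sum_f\bigl(|f(z)|^2-|f(w)|^2\bigr)^2\ll N^{-1+\epsilon}\bigl(1+NH(z)^2+NH(w)^2\bigr).$$
(They state this for the hyperbolic probability measure.)

(ii) Iwaniec's density theorem [9, Theorem 11.7] gives $\sum_fN^{4\theta_f}\ll N^{1+\epsilon}$.

(iii) Hoffstein and Lockhart [8] prove that $|\rho_f|^2\ll N^{-1+\epsilon}$.

(iv) The large sieve of Deshouillers and Iwaniec [4, Theorems 2 and 5] gives, for all complex numbers $b_k$,
$$\sum_f|\rho_f|^2\Bigl|\sum_{K\le k<2K}b_k\lambda_f(k)\Bigr|^2\ll\Bigl(1+\frac{K^{1+\epsilon}}N\Bigr)\sum_{K\le k<2K}|b_k|^2.$$

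**Lemma 6.1.** *Let $N$ be squarefree. Let $(\phi_j)$ be an orthonormal basis of eigenfunctions for the spectrum of $-\Delta$ on $\Gamma_0(N)\backslash\mathbf H$ in $(0,1/4)$, with eigenvalues $1/4-\theta_j^2$. Then*
$$\sum_jN^{2\theta_j}|\phi_j(z)|^2\ll N^\epsilon\quad\text{for all }z\in\mathbf H.$$

*Proof.* We first show that the newforms satisfy
$$\sum_f|f(z)|^4\ll N^{-1+\epsilon}\quad\text{for all }z\in\mathbf H.\tag{6.1}$$

Suppose that $H(z)\ge N^{-1/2}$. Since $|f|$ is invariant under the Atkin–Lehner operators, we may assume $y\ge N^{-1/2}$. For $v\ge y$, put
$$S_f^\pm(v)=\sum_{n\ge1}\lambda_f(n)e^{-2\pi nv\pm2\pi inx}.$$
The Hecke relations give $S_f^\pm(v)^2=\sum_kb_k\lambda_f(k)$, with $b_k$ independent of $f$ and
$$|b_k|\le\sum_{mn=k}\sum_{l\ge1}e^{-2\pi l(m+n)v}\ll k^{\epsilon}(v\sqrt k)^{-1}e^{-2\pi v\sqrt k}.$$
We apply (iv) to dyadic ranges of $k$, using $1/N\le v^2$, and then use (iii). This gives
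$$\sum_f|\rho_fS_f^\pm(v)|^4\ll N^{-1+\epsilon}v^{-2}.$$
We have $\mathrm K_\theta(t)=\int_0^\infty e^{-t\cosh u}\cosh(\theta u)\,du$ and $\theta_f\le1/4$. By Minkowski's inequality,
$$\Bigl(\sum_f|f(z)|^4\Bigr)^{1/4}\ll N^{-1/4+\epsilon}\sqrt y\int_0^\infty(y\cosh u)^{-1/2}e^{u/4}du\ll N^{-1/4+\epsilon}.$$

If $H(z)<N^{-1/2}$, then by continuity there is a point $w$ with $H(w)=N^{-1/2}$. Estimate (i) and the case just treated prove (6.1) at $z$.

By (6.1), (ii) and the Cauchy–Schwarz inequality,
$$\sum_fN^{2\theta_f}|f(z)|^2\ll N^\epsilon.\tag{6.2}$$

It remains to include oldforms. The exceptional spectrum is cuspidal. It is spanned by mutually orthogonal blocks $\{f(lz):l\mid N/N'\}$, where $f$ is a newform of level $N'\mid N$, normalised at level $N'$. The Gram matrix of such a block is
$$[\Gamma_0(N'):\Gamma_0(N)]\bigotimes_{\ell\mid N/N'}\begin{pmatrix}1&c_\ell\\c_\ell&1\end{pmatrix},\qquad c_\ell=\frac{\lambda_f(\ell)\sqrt\ell}{\ell+1},$$
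with $\ell$ prime. By [13], we have $|\lambda_f(\ell)|\le\ell^{7/64}+\ell^{-7/64}$, so $|c_\ell|\le0.95$. The least eigenvalue of the Gram matrix is therefore $\gg N^{-\epsilon}N/N'$. The block thus contributes
$$\ll N^{\epsilon}\frac{N'}N\,N^{2\theta_f}\sum_{l\mid N/N'}|f(lz)|^2\le N^\epsilon\sum_{l\mid N/N'}(N')^{2\theta_f}|f(lz)|^2.$$
We conclude by applying (6.2) at each level $N'$. ∎

**Lemma 6.2.** *Suppose that $\Gamma=\Gamma_0(N)$ with $N$ squarefree, or that $\Gamma=\Gamma(N)$; the genus may be zero. There is a regular averaging operator $A$ with $\tau(A)\le\log V+O(1)$ such that*
$$\|\psi_{A,z}\|^2\ll V^{-1+\epsilon}(1+y/m_{\mathfrak c})\quad\text{for all }z=\pi_{\mathfrak c}(x+iy)\text{ with }y\ge2.$$

*Proof.* Put $r=\log V$.

For $\Gamma_0(N)$ we have $V=N^{1+o(1)}$. We take $A=A_rB$ and decompose $\psi_{A,z}=A_r\psi_{B,z}$ spectrally. The constants contribute $1/V$ to the squared norm. By (3.7) with $\theta=\epsilon$ and by (3.6), the spectrum in $[1/4,\infty)$ contributes $O(V^{-1+\epsilon}(1+y/m_{\mathfrak c}))$. We have $|\langle\psi_{B,z},\phi_j\rangle|\le|\phi_j(z)|$. So by (3.7) with $\theta=\theta_j+\epsilon$ and by Lemma 6.1, the exceptional spectrum contributes
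$$\ll V^{-1+\epsilon}\sum_jV^{2\theta_j}|\phi_j(z)|^2\ll V^{-1+\epsilon}.$$

For $\Gamma(N)$ we have $V\asymp N^3$, and we let $A$ be the mean over the disc of radius $r$. Let $z,z'$ be points at distance $\delta$ with midpoint $z''$. The identity
$$\cosh d(w,z)+\cosh d(w,z')=2\cosh(\delta/2)\cosh d(w,z'')$$
shows that the discs of radius $r$ around $z$ and $z'$ meet in area $O(e^{r-\delta/2})$. Hence
$$\|\psi_{A,z}\|^2\ll\frac1V\sum_{\gamma\in\Gamma,\ d(z,\gamma z)\le2r}e^{-d(z,\gamma z)/2}.\tag{6.3}$$

We count the terms as in Sarnak and Xue [18]. Since $\Gamma(N)$ is normal, we may assume $z=x+iy$ with $|x|\le1/2$. Let $1\le U\le V$, and let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\equiv1\bmod N$ move $z$ by at most $2\log U$. Then
$$a,c,d\ll U,\qquad b\ll Uy,\qquad a+d\equiv2\bmod N^2.$$
There are $O(U(1+y/N))$ such matrices with $bc=0$. For the others, the number of choices for $(a,d)$ is $\ll(1+U/N)(1+U/N^2)\ll U$. Each leaves $O(U^\epsilon)$ choices for $(b,c)$, because $bc=ad-1\ne0$. Summing over dyadic $U$ in (6.3) proves the lemma. ∎

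*Proof of Theorem 1.2.* (a) The lower bound follows from Theorem 2.1(a) and the fact that $V\sim4\pi g$ for congruence subgroups [6, Theorem B]. Theorem 2.1(c) gives $\kappa_\Gamma\le1/(4\eta)+O(1/\log g)$, which yields both upper bounds.

(b) For $p$ odd, $\Gamma_0(2p)$ has cusps of widths $2p$ and $p$, and $g\asymp p$. We apply Theorem 2.1(d).

(c) Let $\Gamma$ have index $k$ in a group $\Gamma'$ as in Lemma 6.2, of covolume $V'=V/k$. Let $A$ be the operator supplied by that lemma for $\Gamma'$.

Unfolding expresses $\|\psi_{A,z}\|^2$ as a sum of non-negative terms indexed by the group. This quantity is therefore no larger for $\Gamma$ than for $\Gamma'$. The width of a cusp of $\Gamma$ is at most $k$ times the width of the cusp of $\Gamma'$ below it. Hence
$$\|\psi_{A,z}\|^2\ll k\,(V')^{-1+\epsilon}\le k^2V^{-1+\epsilon}\quad\text{for all }z\in Y.$$
Proposition 5.3 now gives
$$2\pi(g-1)M\le(1+\epsilon)\log g+\frac{\log k}{2\eta}+O_\epsilon(1),$$
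and (c) follows.

(d) Let $N_0$ be the product of the primes dividing $N$. Consider the integers $N$ that have a prime factor $\ell\le\sqrt{\log N}$ and satisfy $N/N_0\le\log N$. They have density one, because $\prod_\ell(1-1/\ell)=0$ and the reciprocals of the powerful numbers have a finite sum.

For such $N$, the index of $\Gamma_0(N)$ in $\Gamma_0(N_0)$ is $N/N_0\le\log N$, so (c) gives the upper bound. The cusps $0$ and $1/\ell$ have widths $N$ and at least $N/\ell^2$, respectively. Since $N\ll g\ll N\log\log N$, Theorem 2.1(d) gives
$$M_{\Gamma_0(N)}\ge\frac{\log(N/\ell)}{2\pi g}-O\Bigl(\frac\ell N\Bigr)=(1-o(1))\frac{\log g}{2\pi g}.\qquad∎$$
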